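# Truthful two-facility location at distinct candidates: beating the median, and a tight bound for the maximum cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two facilities must be placed at distinct candidate locations on a line, and each agent pays the sum of her distances to both. The best approximation ratio of a deterministic strategyproof mechanism was known to lie in [1+√2, 3] for the social cost and in [2, 3] for the maximum cost. We show that it lies in [1+√3, 14/5] for the social cost and equals 3 for the maximum cost. Both lower bounds follow from a reduction of arbitrary strategyproof mechanisms to rules that split the candidates between the two facilities in advance.

## 1. Introduction

**Model.** There is a finite set $C\subset\mathbb R$ of at least two candidates, and there are $n\ge2$ agents with private positions $z_1,\dots,z_n$. A deterministic mechanism maps $C$ and the reported positions to a pair $\{a,b\}$ of distinct candidates. An agent at $z$ pays
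$$\mathrm{cost}_z(\{a,b\})=|z-a|+|z-b|.$$
A mechanism is *strategyproof* if no agent can lower her cost by misreporting. The *social cost* is the sum of the agents' costs, and the *max cost* is their maximum. The approximation ratio is the supremum, over all instances, of the mechanism's objective value divided by the optimum.

These are the *doubleton instances* of Kanellopoulos, Voudouris and Zhang [1], in which every agent approves both facilities.

**Previous results.** The general model of [1] also allows agents who approve only one facility. There the optimal deterministic ratios on the line are now known. For the max cost the ratio is 3 [1]. For the social cost, Kanellopoulos and Voudouris [2] showed that the upper bound of 7 from [1] is tight, even when each agent approves a single facility. This corrected a bound of 3 claimed in [1] for that subclass.

These lower bounds do not apply to doubleton instances, which account for the two remaining gaps in [1]. To our knowledge, the bounds of [1] in the table below were the best known. Their upper bounds come from choosing the two candidates closest to the median agent and to the leftmost agent, respectively.

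| Objective | Previously [1] | This paper |
|---|---|---|
| Social cost | $[1+\sqrt2,\,3]\approx[2.414,\,3]$ | $[1+\sqrt3,\,14/5]\approx[2.732,\,2.8]$ |
| Max cost | $[2,\,3]$ | exactly $3$ |

**New results.**

> **Theorem 1.** There is a deterministic strategyproof mechanism whose social cost ratio is at most $14/5$.

> **Theorem 2.** Every deterministic strategyproof mechanism has social cost ratio at least $1+\sqrt3$.

> **Theorem 3.** For every $n\ge2$, every deterministic strategyproof mechanism for $n$ agents has max cost ratio at least $3$.

The lower bounds do not assume anonymity. The exact social cost constant remains open. However, Theorem 4 below shows that for every even $n$, the family of rules used in Theorem 1 is as good as the class of all deterministic strategyproof mechanisms.

Our results give two separations. First, if the facilities may share a location, the optimal ratios are $1+\sqrt2$ and $2$ [1], so requiring distinct locations has a price for both objectives. Second, without strategyproofness, the agents' rankings of the candidates suffice for social cost ratio $1+\sqrt2$ [4], so strategyproofness costs strictly more than ordinal information.

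**Borrowed ideas.** Letting two quantiles control the two facilities is the idea of the α-Statistic mechanism of [1], which needs shared locations. Avoiding collisions by giving the facilities fixed disjoint domains appears, in a different model, in the Parity-Median mechanism of [3].

Throughout, $t^+=\max(t,0)$.

## 2. A 14/5-approximation

### 2.1 Split rules

A *split rule* is specified by disjoint nonempty sets $L,R\subseteq C$ and ranks $k\le l$, all independent of the reports. Let $x$ and $y$ be the $k$-th and $l$-th smallest reports. The rule outputs the point $a\in L$ nearest to $x$ and the point $b\in R$ nearest to $y$, breaking ties to the left.

**Lemma 1.** Split rules are strategyproof.

*Proof.* We apply the standard argument for order statistics to each facility separately. An agent at $x$ already gets a nearest point of $L$. An agent to the left of $x$ can only move $x$ to the right, so she can only replace $a$ by some $a'>a$ in $L$. Since $x\le(a+a')/2$, she is closer to $a$ than to $a'$. Agents to the right of $x$ are symmetric, and the same argument applies to $b$. Thus no misreport decreases either term of an agent's cost. ∎

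In this section, set
$$\rho=\tfrac{14}5,\qquad \alpha=\tfrac9{19},\qquad \gamma=1-2\alpha=\tfrac1{19}.$$
These constants satisfy
$$2\alpha=(\rho-1)(1-\alpha),\qquad \gamma\le1-\alpha\le(\rho-1)\alpha.\tag{1}$$

**The mechanism** is the split rule with $k=\lceil\alpha n\rceil$, $l=n+1-k$, and the partition $C=L\cup R$ constructed in Lemma 2.

### 2.2 The partition

Define
$$\delta(s)=(1-s)^++\tfrac{31}{95}(s-1)^+,\qquad \delta(\infty)=\infty.$$
Since $\rho\alpha=1+\frac{31}{95}$, we have $1-\delta(s)=s-\rho\alpha(s-1)^+$.

Call a triple $(p,g,q)$ *balanced* if $\delta(p/g)+\delta(q/g)<1/5$. A balanced triple satisfies
$$\tfrac45<p/g<\tfrac{50}{31},\qquad \tfrac45<q/g<\tfrac{50}{31},\tag{2}$$
$$(p/g-1)^++(q/g-1)^+<\tfrac{19}{31}.\tag{3}$$

Think of $L$ and $R$ as colours. A *gap* is an interval $[u,v]$ between consecutive candidates. Its *type* is LL, LR, RL or RR, according to the colours of $u$ and $v$. Its *triple* is $(p,g,q)$, where:

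- $g=v-u$;
- $p$ is the distance from $u$ to the nearest candidate on its left whose colour differs from that of $u$;
- $q$ is the distance from $v$ to the nearest candidate on its right whose colour differs from that of $v$.

A distance is $\infty$ if there is no such candidate.

**Lemma 2.** There is a partition of $C$ into nonempty sets $L,R$ such that every RL gap has an unbalanced triple, and every LL or RR gap has a triple satisfying (3).

*Proof.* Write $C=\{c_1<\dots<c_m\}$. Put $g_i=c_{i+1}-c_i$ for $i<m$, and $g_i=\infty$ for $i\ge m$. Colour $c_1,c_2$ with L, R.

Suppose that the last two coloured points are $c_i\in L$ and $c_{i+1}\in R$, with $i+1<m$. Continue as follows, ignoring colours assigned beyond $c_m$.

- **(A)** If $(g_i,g_{i+1},g_{i+2})$ is unbalanced, append the colours L, R.
- **(B)** Otherwise, if $(g_i+g_{i+1},g_{i+2},g_{i+3})$ is unbalanced, append R, L, R.
- **(C)** Otherwise, append L, L, R.

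Each step ends with L, R, so we can repeat until all points are coloured.

Step (A) creates one RL gap, whose triple is the unbalanced one just tested.

In step (B), $g_{i+2}$ is finite. The step creates an RR gap with the balanced triple $(g_i,g_{i+1},g_{i+2})$, and an RL gap with the unbalanced triple just tested.

In step (C), both tested triples are balanced, so all their entries are finite. By (2),
$$g_{i+2}>\tfrac{31}{50}(g_i+g_{i+1})>\tfrac{31}{50}\cdot\tfrac95\,g_{i+1}>g_{i+1},\qquad \tfrac45<g_{i+3}/g_{i+2}<\tfrac{50}{31}.$$
The new LL gap has triple $(g_{i+1},g_{i+2},g_{i+3})$, which therefore satisfies (3). The new RL gap has triple $(g_i,g_{i+1},g_{i+2}+g_{i+3})$. This is unbalanced, because $g_{i+2}+g_{i+3}>\frac95g_{i+1}>\frac{50}{31}g_{i+1}$. ∎

### 2.3 Proof of Theorem 1

Strategyproofness follows from Lemma 1, so it remains to bound the ratio.

Give each agent mass $1/n$, and write $\mathbb E$ for the average over the agents' positions $z$. By the choice of $k$ and $l$, the mass can be divided into three groups, splitting agents fractionally if necessary:

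- a *left* group of mass $\alpha$ in $(-\infty,x]$;
- a *middle* group of mass $\gamma$ in $[x,y]$;
- a *right* group of mass $\alpha$ in $[y,\infty)$.

We use only this division, the conclusion of Lemma 2, and the fact that $a$ and $b$ are nearest points. All three are preserved by reflecting the line and exchanging $(L,x,a)$ with $(R,y,b)$. We call this operation *mirroring*.

Let $f(c)=\mathbb E|z-c|$. Since $f$ is convex, some optimal pair consists of consecutive candidates. Normalize this pair to $\{0,1\}$, so that $a,b\notin(0,1)$. Put
$$w(z)=|z|+|z-1|,\qquad E_-=2\,\mathbb E(-z)^+,\qquad E_+=2\,\mathbb E(z-1)^+.$$
Then $\mathrm{OPT}=f(0)+f(1)=\mathbb E\,w(z)=1+E_-+E_+$. We must prove
$$f(a)+f(b)-\mathrm{OPT}\le(\rho-1)\,\mathrm{OPT}.\tag{4}$$

**Three estimates.** Say that $c$ *beats* $o$ if $c\ne o$ and at least one of $x,y$ is weakly closer to $c$ than to $o$. In that case a mass $\alpha$ of agents lies weakly on $c$'s side of $(c+o)/2$. Hence $f(c)-f(o)\le(1-\alpha)|c-o|$.

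If $o\in\{0,1\}$, those agents have $w(z)\ge|c-o|-1$, and all agents have $w(z)\ge1$. So $\mathrm{OPT}\ge\alpha|c-o|$, and (1) gives
$$f(c)-f(o)\le(\rho-1)\,\mathrm{OPT}\qquad\text{if $c$ beats $o\in\{0,1\}$.}\tag{5}$$

If $c<0$ beats $0$, then $E_-\ge\alpha|c|$. By (1),
$$f(c)-f(0)\le(\rho-1)E_-\qquad\text{if $c<0$ beats $0$.}\tag{6}$$

If $-s\le0$ beats $1$, a mass $\alpha$ lies at positions $z\le(1-s)/2$. At such positions, $|z+s|-|z|\le s-(s-1)^+$ and $2(-z)^+\ge(s-1)^+$. So $f(-s)-f(0)\le s-\alpha(s-1)^+$ and $E_-\ge\alpha(s-1)^+$. Therefore
$$f(-s)-f(0)\le1-\delta(s)+(\rho-1)E_-\qquad\text{if $-s\le0$ beats $1$.}\tag{7}$$

The mirror images of (6) and (7) hold with $E_+$ in place of $E_-$.

**Lemma 3.** Suppose $\{o,o'\}=\{0,1\}$, $|x-a|\le|x-o|$ and $|y-b|\le|y-o'|$. Then (4) holds, except possibly when $o=1$, $o'=0$, $a\le0$ and $b\ge1$.

*Proof.* If $a=o$ or $b=o'$, then (4) is trivial or follows from (5). So assume that $a$ beats $o$ and $b$ beats $o'$.

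*Suppose $a-o$ and $b-o'$ have opposite signs.* If the point beating $0$ is negative, then the point beating $1$ exceeds $1$, and adding (6) to its mirror image gives (4). Otherwise, either we are in the excepted case, or $o=0$, $a\ge1$ and $b\le0$. In the latter case
$$\tfrac12\le\tfrac a2\le x\le y\le\tfrac{b+1}2\le\tfrac12,$$
so $\{a,b\}=\{0,1\}$ is optimal.

*Suppose they have the same sign.* By mirroring, assume both are positive. Then $x\ge(a+o)/2\ge1/2$ and $y\ge(b+o')/2$. Put $X=w(x)$ and $Y=w(y)$. Then $X\le Y$, $\;2x-1\le X\le2x$, and $2y-1\le Y$.

The excess cost $|z-a|+|z-b|-w(z)$ of an agent is at most:

- $(a-o)+(b-o')\le2x+2y-2\le X+Y$ in the left group;
- $(b+o'-2z)^+\le2y-2x\le Y-X+1$ in the middle group;
- $0$ in the right group.

Thus the left side of (4) is at most
$$\alpha(X+Y)+\gamma(Y-X+1)=2\alpha X+(1-\alpha)(Y-X)+\gamma.$$
On the other hand,
$$\mathrm{OPT}\ge\alpha+\gamma X+\alpha Y=(1-\alpha)X+\alpha(Y-X)+\alpha.$$
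Comparing term by term using (1) proves (4). ∎

Now let $(p,1,q)$ be the triple of the gap $[0,1]$. We consider each possible type of this gap.

**Type LR.** Apply Lemma 3 with $o=0$ and $o'=1$.

**Type RL.** Apply Lemma 3 with $o=1$ and $o'=0$. In the remaining case, $a=-s$ and $b=1+t$ with $s\ge p$ and $t\ge q$. Adding (7) to its mirror image gives
$$f(a)+f(b)-\mathrm{OPT}\le(1-\delta(s))+(1-\delta(t))+(\rho-1)(E_-+E_+).$$
If $s=p$ and $t=q$, the first two terms sum to at most $9/5=\rho-1$, because the triple is unbalanced. This gives (4).

If $s>p$, then $x\le-(s+p)/2$, since $-p\in L$. So $a$ beats $0$, and (6) lets us replace the first term by $0$. The second term is at most $1$, so (4) follows. The case $t>q$ is symmetric.

**Type RR.** Here $-p$ and $1+q$ are consecutive points of $L$. If $|x-a|\le|x|$, apply Lemma 3 with $o=0$ and $o'=1$. Otherwise $x$ is closer to $0$ than to both $-p$ and $1+q$, so $a\in\{-p,1+q\}$.

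Let $b_0=0$ if $b\le0$, and $b_0=1$ if $b\ge1$. Since $0,1\in R$, inequality (6) and its mirror image give
$$f(b)-f(b_0)\le(\rho-1)(E_-+E_+).$$
It therefore suffices to prove that $D:=f(a)-f(1-b_0)\le9/5$.

- If $(a,b_0)=(-p,1)$ or $(1+q,0)$, then $D\le\max(p,q)<50/31<9/5$ by (3).
- If $(a,b_0)=(1+q,1)$, then $x\ge(1+q-p)/2$. The difference $|z-a|-|z|$ is at most $p$ for $z\ge x$, and at most $1+q$ everywhere. So $D\le\alpha(1+q)+(1-\alpha)p$.
- If $(a,b_0)=(-p,0)$, then $x\le(1+q-p)/2$ and $y\le1/2$. The difference $|z+p|-|z-1|$ is at most $q$, $p$ and $1+p$ in the left, middle and right groups, respectively. So $D\le\alpha q+\gamma p+\alpha(1+p)$.

The last two bounds both equal $\alpha+\alpha q+(1-\alpha)p$. By (3), this is at most
$$\alpha+1+(1-\alpha)\tfrac{19}{31}=1+\tfrac9{19}+\tfrac{10}{31}=\tfrac{1058}{589}<\tfrac95.$$

**Type LL** is the mirror image of type RR. This proves Theorem 1. ∎

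## 3. Reduction to split rules

A profile is *sorted* if $z_1\le\dots\le z_n$. It is convenient to allow a *multiset* $K$ of candidates, in which different elements may share a location. We write $\mathrm{OPT}_K$ for the optimum over pairs of different elements of $K$. Multisets arise only as limits, and mechanisms are run only on ordinary sets.

> **Theorem 4.** Let obj be the max cost with $n\ge2$, or the social cost with $n$ even. Suppose a deterministic strategyproof mechanism $M$ for $n$ agents has ratio at most $\rho<3$. Then for every finite multiset $K$ with at least two elements, there are ranks $k<l$ and disjoint nonempty sets $L,R$ of elements of $K$ with the following property.
>
> Let $z$ be a sorted profile, let $a\in L$ be nearest to $z_k$, and let $b\in R$ be nearest to $z_l$. Then
> $$\mathrm{obj}(\{a,b\};z)\le\rho\,\mathrm{OPT}_K(z),\tag{8}$$
> provided that (i) both ties are broken to the left, or (ii) $z_k<z_l$, or (iii) $a\le b$.

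In particular, by (i), every candidate set admits a split rule with ratio at most $\rho$.

### 3.1 Strategyproof mechanisms on generic candidate sets

In this subsection, fix a set $C$ that is linearly independent over $\mathbb Q$. For a pair $P\subseteq C$, let $m_P$ be its midpoint, $r_P$ half its length, and $\mathbf 1_P\in\mathbb Z^C$ its indicator vector. Then
$$\mathrm{cost}_z(P)=2\max(r_P,|z-m_P|).$$
By independence, distinct pairs have distinct midpoints and distinct lengths.

**Lemma 4.** If $m_P<m_Q$, there is a point $\tau(P,Q)$ such that agents to its left strictly prefer $P$ and agents to its right strictly prefer $Q$. Moreover, the number $\tau(P,Q)$ determines the vector $\mathbf 1_Q-\mathbf 1_P$.

*Proof.* If $r_P<r_Q$, then $\mathrm{cost}_z(P)-\mathrm{cost}_z(Q)$ has the sign of $|z-m_P|-\max(r_Q,|z-m_Q|)$. This is negative to the left of
$$\tau=\max\{(m_P+m_Q)/2,\;m_P+r_Q\}$$
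and positive to its right. If $r_P>r_Q$, reflection gives $\tau=\min\{(m_P+m_Q)/2,\;m_Q-r_P\}$.

If $P$ and $Q$ share a point, $\tau$ is the midpoint of the other two. If they are disjoint, the formulas express $\tau$ as a rational combination of all four points with nonzero coefficients. By independence, $\tau$ therefore determines the symmetric difference $P\triangle Q$.

If $P\triangle Q$ has two elements, the smaller lies in $P$ and the larger in $Q$, which determines the vector.

Suppose it has four elements, and that two different splittings $\{a,b\},\{c,d\}$ and $\{a,c\},\{b,d\}$ both leave an agent at $\tau$ indifferent. Adding and subtracting the two equations gives $|\tau-a|=|\tau-d|$ and $|\tau-b|=|\tau-c|$. Then $a+d=b+c$, contradicting independence. So the splitting is determined, and $m_P<m_Q$ determines which part is $P$. ∎

Let $T$ be the finite set of all points $\tau(P,Q)$, and let $J(t)$ be the vector determined by $t\in T$. Call points outside $T$, and profiles of such points, *regular*.

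Fix all reports but one. If that agent's reports $z<z'$ give outcomes $P\ne Q$, then strategyproofness and Lemma 4 force $m_P<m_Q$ and $z\le\tau(P,Q)\le z'$. So the outcome is constant while her report stays in one component of $\mathbb R\setminus T$. When her report crosses a single $t\in T$ from left to right, the indicator vector of the outcome changes by $0$ or by $J(t)$. In both cases an agent at $t$ is indifferent between the old and new outcomes.

**Lemma 5.** On regular profiles, the change caused by agent $h$ crossing $t$ depends only on which side of $t$ each other agent is on.

*Proof.* It suffices to let one other agent $j$ cross a single $t'\in T\setminus\{t\}$. Let $P,Q$ be the outcomes with $h$ just left and just right of $t$ before $j$ crosses. Let $P',Q'$ be the corresponding outcomes afterwards.

Suppose $P=Q$ but $P'\ne Q'$. An agent at $t'$ is indifferent between $P$ and $P'$, and between $Q$ and $Q'$. She is therefore indifferent between $P'$ and $Q'$. So $t'=\tau(P',Q')=t$, a contradiction. The case $P\ne Q$, $P'=Q'$ is symmetric. Thus both changes are $0$ or both are $J(t)$. ∎

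Let $J_h(t)\in\{0,J(t)\}$ be the change when $h$ crosses $t$ while agents $1,\dots,h-1$ are left of $t$ and agents $h+1,\dots,n$ are right of $t$. Say that $h$ is *active at* $t$ if $J_h(t)\neq0$.

Start with all agents left of $T$, where the outcome is some fixed pair $P_0$. Moving them into place in the order $n,n-1,\dots,1$ shows that every sorted regular profile satisfies
$$\mathbf 1_{M(z)}=\mathbf 1_{P_0}+\sum_{h=1}^n\ \sum_{t\in T,\ t<z_h}J_h(t).\tag{9}$$

**Lemma 6.** There are no agents $h_1<h_2<h_3$ and points $t_1<t_2<t_3$ such that each $h_i$ is active at $t_i$.

*Proof.* Suppose there are. Choose a sorted regular profile with each $h_i$ just left of $t_i$, which stays sorted when any of these three agents move just across their points. Let $P$ be its outcome.

By (9), the vectors $\mathbf 1_P+J(t_i)$ and $\mathbf 1_P+J(t_i)+J(t_j)$, for $i\ne j$, are all indicator vectors. Hence the three nonempty sets $\{c:J(t_i)_c=-1\}$ are contained in $P$ and are pairwise disjoint. This contradicts $|P|=2$. ∎

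### 3.2 Proof of Theorem 4

Let $\varepsilon>0$ be small and put $B=1/\varepsilon$, so that $K\subset(-B+1,B-1)$.

A *guard* centred at $s$ consists of two points at $s-1$ and two points at $s+1$. Its *zone* is $(s-3,s+3)$. Lay out $3n^2$ guards with centres $200B$ apart. Between each two consecutive guards, put a translate of $K$ whose origin is halfway between their centres. Perturb every point by less than $\varepsilon$ to obtain a set $C$ that is linearly independent over $\mathbb Q$. We study $M$ on $C$.

**Step 1: in each zone, at least two different agents are active.**

Use coordinates centred at the guard, and let $P_-$ and $P_+$ be its left and right pairs. Suppose that no agent other than $h$ is active in the zone. By (9), the outcome on sorted regular profiles in the zone is a function $\Psi(z_h)$.

If all agents lie between the two points of $P_-$, then $P_-$ costs each of them at most $2\varepsilon$, while every other pair costs at least $2-2\varepsilon$. So $M$ must choose $P_-$. The same holds for $P_+$. Thus $\Psi$ takes both values $P_-$ and $P_+$ on $(-2,2)$.

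Now place the agents before $h$ near $-5/2$ and those after $h$ near $5/2$. Agent $h$ can then obtain either pair. By strategyproofness, $\Psi=P_-$ on $(-1,-\varepsilon)$, where $P_-$ is her unique favourite pair. Likewise $\Psi=P_+$ on $(\varepsilon,1)$.

Suppose $h\le n/2$. Put agents $1,\dots,h$ at a regular point of $(-2\varepsilon,-\varepsilon)$. Put the others at a regular point within $\varepsilon$ of $1$ for the social cost, or within $\varepsilon$ of $2$ for the max cost. The outcome is $P_-$. As $\varepsilon\to0$, the ratio of its objective value to that of $P_+$ tends to
$$\frac{2h+4(n-h)}{2h}\ge3\qquad\text{or}\qquad\frac62=3,$$
respectively. For small $\varepsilon$ this contradicts $\rho<3$.

If $h>n/2$, use the reflected profile, with agents $h,\dots,n$ just right of $\varepsilon$. There are fewer than $n$ of these agents, and at most $n/2$ when $n$ is even, so the same contradiction follows.

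**Step 2: on a long interval, only two agents are active.**

Label each guard with two agents $k<l$ that are active in its zone. Since $3n^2>5\binom n2$, some six guards $G_1,\dots,G_6$, listed from left to right, have the same label $(k,l)$. Let $I$ be the open interval between the zones of $G_2$ and $G_5$.

Suppose an agent $h\notin\{k,l\}$ is active at a point of $I$. Each possibility contradicts Lemma 6:

- if $h<k$, combine it with $k$ at $G_5$ and $l$ at $G_6$;
- if $k<h<l$, combine it with $k$ at $G_2$ and $l$ at $G_5$;
- if $h>l$, combine it with $k$ at $G_1$ and $l$ at $G_2$.

By (9), the outcome on sorted regular profiles in $I$ is therefore a function $F(z_k,z_l)$. Moreover, $\mathbf 1_{F(x,y)}$ is a function of $x$ plus a function of $y$.

**Step 3: each of these two agents controls one facility.**

Let $k$ be active at $t$ in the zone of $G_3$, and let $l$ be active at $t'$ in the zone of $G_4$. Choose candidates $c,d$ with $J(t)_c=1$ and $J(t')_d=-1$. Let $x_-,x_+$ be regular points just left and just right of $t$, and let $y_-$ be a regular point just left of $t'$. In this step, $x$ and $y$ denote regular points.

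Equation (9) gives two facts:

- $c\in F(x_+,y)$ and $c\notin F(x_-,y)$ for all $y\in[x_+,y_-]$;
- $d\in F(x,y_-)$ for all $x\in[x_-,y_-]$.

The pair $F(x_-,y_-)$ contains $d$ but not $c$. So $c\ne d$, and $F(x_+,y_-)=\{c,d\}$.

Define $a(x)$ and $b(y)$ by $F(x,y_-)=\{a(x),d\}$ and $F(x_+,y)=\{c,b(y)\}$. For $x_+\le x\le y\le y_-$, additivity gives
$$\mathbf 1_{F(x,y)}=\mathbf 1_{F(x,y_-)}+\mathbf 1_{F(x_+,y)}-\mathbf 1_{F(x_+,y_-)}=\mathbf 1_{\{a(x)\}}+\mathbf 1_{\{b(y)\}}.$$
Hence $F(x,y)=\{a(x),b(y)\}$ and $a(x)\ne b(y)$.

Take a perturbed copy $K_\varepsilon$ of $K$ between $G_3$ and $G_4$, and use its original coordinates. Let $L$ and $R$ be the sets of values taken by $a(\cdot)$ and $b(\cdot)$ on $[-B,B]$. They have three properties.

1. *The point $a(x)$ is nearest to $x$ in $L$, and $b(y)$ is nearest to $y$ in $R$, for $x,y\in[-B,B]$.* Put the agents before $k$ at $x_+$ and those after $k$ at $y_-$. Agent $k$ can then obtain $\{a',d\}$ for every $a'\in L$, so strategyproofness gives the claim for $a$. The same argument with agent $l$ gives the claim for $b$.

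2. *Both $L$ and $R$ lie in $K_\varepsilon$.* If all agents are at $x\in[-B,B]$, a pair in $K_\varepsilon$ costs each of them at most $4B$. So $a(x)$ and $b(x)$ are within $12B$ of $x$. All candidates outside $K_\varepsilon$ are farther away.

3. *The sets $L$ and $R$ are disjoint.* If $e\in L\cap R$, then $a(x)=b(x)=e$ for $x$ close enough to $e$, which is impossible.

**Step 4: removing the perturbation.**

View $L$ and $R$ as sets of elements of $K$. There are finitely many possibilities for $(k,l,L,R)$, so one of them occurs along a sequence $\varepsilon\to0$. Fix it.

Let $z$ be a sorted profile for which the nearest locations $a$ and $b$ are unique. Approximate $z$ within $\varepsilon$ by a sorted regular profile. For small $\varepsilon$ this profile lies in $[-B,B]$, and $M$ outputs points within $\varepsilon$ of $a$ and $b$. Letting $\varepsilon\to0$ proves (8) for $z$.

Ties follow by continuity. In case (i), shift the whole profile slightly to the left. In cases (ii) and (iii), replace $z_k$ by $(1-\eta)z_k+\eta a$ and $z_l$ by $(1-\eta)z_l+\eta b$. For small $\eta>0$ these two points remain in order, and their unique nearest locations are $a$ and $b$. Move the other agents by $O(\eta)$ to keep the profile sorted, and let $\eta\to0$. ∎

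## 4. Max cost: proof of Theorem 3

Suppose some mechanism has ratio less than 3. Apply Theorem 4 to
$$K=\{0,\pm1,\pm3,\pm7,\pm11,\pm15\}.$$
For $x<y$ in $K$, put agents $1,\dots,k$ at $x$ and the rest at $y$. The pair $\{x,y\}$ has max cost $y-x$. So, for every $a\in L$ nearest to $x$ and every $b\in R$ nearest to $y$,
$$\max\{\mathrm{cost}_x(\{a,b\}),\ \mathrm{cost}_y(\{a,b\})\}<3(y-x).\tag{10}$$
We show that no disjoint $L,R\subseteq K$ satisfy (10).

Condition (10) is invariant under $(L,R)\mapsto(-R,-L)$, so we may assume $0\notin L$. Let $S=\{-1,0,1\}$. Taking $(x,y)=(0,1)$ gives $|a|+|b|<3$, so both $L$ and $R$ meet $S$.

In each table below, every row exhibits a violation of (10) under its supposition, using the conclusions of the rows above it.

**Case $1\in L$.**

| Suppose | $(x,y)$ | $(a,b)$ | Max cost | Conclusion |
|---|---|---|---|---|
| $-1\in L$, so $R\cap S=\{0\}$ | $(0,1)$ | $(-1,0)$ | 3 | $L\cap S=\{1\}$ |
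| $0\in R$ | $(-1,0)$ | $(1,0)$ | 3 | $R\cap S=\{-1\}$ |
| $-3\in L$ | $(-1,0)$ | $(-3,-1)$ | 4 | $-3\notin L$ |
| nothing further | $(-3,-1)$ | $(1,-1)$ | 6 | contradiction |

**Case $1\notin L$.** Here $L\cap S=\{-1\}$.

| Suppose | $(x,y)$ | $(a,b)$ | Max cost | Conclusion |
|---|---|---|---|---|
| $1\notin R$, so $R\cap S=\{0\}$ | $(0,1)$ | $(-1,0)$ | 3 | $1\in R$ |
| $3\notin R$ | $(1,3)$ | $(-1,1)$ | 6 | $3\in R$ |
| $7\notin R$ | $(3,7)$ | $(-1,3)$ | 12 | $7\in R$ |
| $11\notin L$ | $(7,11)$ | $(-1,\text{any})$ | $\ge12$ | $11\in L$ |
| $15\in R$ | $(7,11)$ | $(11,15)$ | 12 | $15\notin R$ |
| nothing further | $(11,15)$ | $(11,7)$ | 12 | contradiction |

Both cases are impossible. ∎

Choosing the two candidates closest to the leftmost agent is strategyproof and has max cost ratio at most 3 [1, Theorem 4.1]. The optimal ratio is therefore exactly 3.

## 5. Social cost: proof of Theorem 2

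Suppose some mechanism has ratio at most $\rho<1+\sqrt3$. Let $K$ consist of one element at each of $-1,0,1$ and two elements at each of $-5,-3,3,5$. Apply Theorem 4 for every even $n$. Pass to a subsequence on which $L$ and $R$ are fixed, $k/n\to\lambda$, and $(n-l)/n\to\mu$.

If all agents are at a doubled location, the optimum is 0. So each of $\pm3,\pm5$ is a location of both $L$ and $R$. If all agents are at 0, the optimal cost per agent is 1. So both $L$ and $R$ meet $S=\{-1,0,1\}$.

Given $u_1\le x\le u_2\le y\le u_3$, put agent $k$ at $x$ and agent $l$ at $y$. Put the agents before, between and after them at $u_1$, $u_2$ and $u_3$, respectively. Define
$$V(P)=\lambda\,\mathrm{cost}_{u_1}(P)+(1-\lambda-\mu)\,\mathrm{cost}_{u_2}(P)+\mu\,\mathrm{cost}_{u_3}(P).$$
Dividing (8) by $n$ and taking the limit gives
$$V(\{a,b\})\le\rho\,V(Q)\qquad\text{for every pair $Q$ of elements of $K$.}\tag{11}$$
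Here $a\in L$ is any point nearest to $x$ and $b\in R$ is any point nearest to $y$, subject to $x<y$ or $a\le b$.

All these conditions are invariant under $(L,R,\lambda,\mu)\mapsto(-R,-L,\mu,\lambda)$. We may therefore assume $0\notin L$.

**Bounds on the ranks.** Apply (11) twice with $Q=\{5,5\}$.

- The choice $(u_1,x,u_2,y,u_3)=(4,4,5,5,5)$ with $(a,b)=(3,5)$ gives $2\le2\rho\lambda$.
- The choice $(4,4,4,4,5)$ with $(a,b)=(3,3)$ gives $2+2\mu\le\rho(2-2\mu)$.

Since $\rho<1+\sqrt3$, it follows that
$$\lambda\ge\frac1\rho>\frac{\sqrt3-1}2,\qquad \mu\le\frac{\rho-1}{\rho+1}<2\sqrt3-3<\frac12.\tag{12}$$

**The three central points.** The sets $L\cap S$ and $R\cap S$ are disjoint and nonempty, and $0\notin L$. So the following five cases are exhaustive. In the first row, we take $y=u_3=1+\eta$ and let $\eta\downarrow0$.

| $L\cap S$ | Condition on $R$ | $(u_1,x,u_2,y,u_3)$ | $(a,b)$ | $Q$ | $V(\{a,b\})/V(Q)$ |
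|---|---|---|---|---|---|
| $\{-1\}$ | $1\in R$ | $(0,1,1,1,1)$ | $(3,1)$ | $\{0,1\}$ | $2+2\lambda$ |
| $\{-1\}$ | $R\cap S=\{0\}$ | $(1,1,1,1,1)$ | $(-1,0)$ | $\{0,1\}$ | $3$ |
| $\{-1,1\}$ | $R\cap S=\{0\}$ | $(0,0,0,\frac32,\frac32)$ | $(-1,3)$ | $\{0,1\}$ | $4/(1+\mu)$ |
| $\{1\}$ | $0\in R$ | $(-1,-1,0,0,0)$ | $(-3,0)$ | $\{-1,0\}$ | $3$ |
| $\{1\}$ | $R\cap S=\{-1\}$ | $(-1,-1,-1,1,1)$ | $(-3,3)$ | $\{-1,0\}$ | $6/(1+2\mu)$ |

By (12),
$$2+2\lambda>1+\sqrt3,\qquad \frac4{1+\mu}>\frac4{2\sqrt3-2}=1+\sqrt3,\qquad \frac6{1+2\mu}>3.$$
Every row therefore contradicts (11). ∎
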